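\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem,booktabs,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ga}{\gamma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf 1}

\title{\bfseries A Short Proof of Stein--Tomas Restriction for Schatten Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R.~Shahmurov and V.~Shahmurov proved that, for $1<a<\infty$, Fourier restriction to a compact $C^2$ surface $\Sigma\subset\R^3$ of nonzero Gaussian curvature is a bounded map
\[
R_\Sigma:L^p(\R^3;S^a)\longrightarrow\ga(L^2(\Sigma),S^a)
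\]
exactly when $1\le p\le\min\{a,4/3\}$. We give a short proof. The $S^4$ extension endpoint follows from an $L^4$ inequality for Hermitian amplitudes on an arbitrary measurable set. The surface enters only through a volume bound for two overlapping shells, which is proved by Fubini's theorem. We keep the comparison of adjacent chords from the original proof. We do not need its coarea analysis of the resonance set, its separate row and column estimates, $K$-convexity, or the hard half of the noncommutative Khintchine inequality. The local estimate has an explicit constant and requires no upper bound on the curvature.
\end{abstract}

\section{Introduction}

\subsection{The Stein--Tomas estimate with matrix coefficients}
Throughout, $\Sigma\subset\R^3$ is a compact $C^2$ surface whose Gaussian curvature is nowhere zero, and $d\sigma$ is surface measure times a positive continuous density. A boundary is allowed, so the curvature may be negative. Near a boundary point, as elsewhere, $\Sigma$ is part of a $C^2$ graph. The restriction and extension operators are
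\[
 R_\Sigma f(\omega)=\int_{\R^3}e^{-2\pi ix\cdot\omega}f(x)\,dx,
 \qquad
 E_\Sigma G(x)=\int_\Sigma e^{2\pi ix\cdot\omega}G(\omega)\,d\sigma(\omega).
\]
For smooth $\Sigma$, the theorem of Stein and Tomas \cite{Tomas,Stein} says that $E_\Sigma$ maps $L^2(\Sigma)$ into $L^4(\R^3)$. R.~Shahmurov and V.~Shahmurov \cite{SS} extended it to $C^2$ surfaces and to amplitudes in the Schatten class $S^4$, measured in the Gaussian norm of $\ga(L^2(\Sigma),S^4)$. From this endpoint they found the restriction range for every $S^a$, $1<a<\infty$. The purpose of this note is to simplify the proof of their results.

\subsection{The overlap of a thin shell}
A classical way to bound an $L^4$ norm is to bound the overlap $|\Omega\cap(\Omega-v)|$ of the frequency set $\Omega$ with its translates. For a shell of thickness $\delta$ around a curved patch we would need an overlap $O(\delta^2)$. The true size can be $\delta^2/|v|$, because nearby translates are almost tangent.

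It suffices, however, to measure the overlap inside a disc of radius $|v|$. The fourth power of the norm is an integral over parallelograms with sides $u$ and $v$. For Hermitian amplitudes, exchanging $u$ and $v$ only conjugates the integrand, since
\begin{equation}\label{eq:mirror}
 \Tr(ADCB)=\overline{\Tr(ABCD)}
 \qquad\text{for Hermitian }A,B,C,D.
\end{equation}
We may therefore assume that $v$ is the longer side, exactly as for scalars. The relevant part of the overlap then has dimensions about $\delta\times(\delta/|v|)\times|v|$, and its volume is $O(\delta^2)$.

\subsection{Main results}
The following three statements are Theorem~1.1, Corollary~1.2 and Theorem~1.3 of \cite{SS}. Our factor $2\pi$ in the exponent amounts to a dilation of $x$. The first statement is the extension endpoint.

\begin{theorem}\label{thm:main}
The operator
\[
 \boxed{E_\Sigma:\ga(L^2(\Sigma),S^4)\longrightarrow L^4(\R^3;S^4)}
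\]
has norm at most $2K_\Sigma$. The constant $K_\Sigma$ is given in \eqref{eq:K} in terms of a finite atlas, lower Hessian bounds and the density. It does not involve the matrix size.
\end{theorem}

The inequality that proves Theorem~\ref{thm:main} also gives the dual statement, with the same constant.

\begin{corollary}\label{cor:dual}
The operator
\[
 \boxed{R_\Sigma:L^{4/3}(\R^3;S^{4/3})\longrightarrow\ga(L^2(\Sigma),S^{4/3})}
\]
has norm at most $2K_\Sigma$.
\end{corollary}

The remaining exponents follow from two easier estimates and convexity.

\begin{theorem}\label{thm:range}
Let $1<a<\infty$ and $p\ge1$. Then $R_\Sigma:L^p(\R^3;S^a)\to\ga(L^2(\Sigma),S^a)$ is bounded if and only if
\[
 \boxed{p\le\min\{a,4/3\}.}
\]
\end{theorem}

\subsection{At a glance: what the proof removes}
The table compares the tools used at each step.

\begin{center}
\small
\renewcommand{\arraystretch}{1.18}
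\begin{tabular}{>{\raggedright\arraybackslash}p{0.17\textwidth}>{\raggedright\arraybackslash}p{0.42\textwidth}>{\raggedright\arraybackslash}p{0.31\textwidth}}
\toprule
Step & Proof in \cite{SS} & Proof given here\\
\midrule
Quartic expansion & Coarea density, two disintegrations of a resonance measure, two truncations, weak compactness & Plancherel's theorem in $L^1\cap L^2$ and Fatou's lemma\\
Curvature & Two transversality lemmas, the implicit function theorem, a fiber integral & One volume bound\\
Matrix ordering & A column estimate and a row estimate & One estimate, by \eqref{eq:mirror}\\
Duality & $K$-convexity and trace duality for $\ga$ & Bessel and H\"older inequalities\\
Other exponents & Matrix factorization, noncommutative Khintchine below $2$, interpolation, the Hoffmann-J\o rgensen--Kwapie\'n theorem & Type $2$ and interpolation\\
Necessity of $p\le a$ & Riesz sequences and the optimal type of $S^a$ & A diagonal example\\
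\bottomrule
\end{tabular}
\end{center}

No result of \cite{SS} is assumed. Neither is the scalar Stein--Tomas theorem, which comes out as the case of $1\times1$ matrices.

\subsection{Relation to earlier \texorpdfstring{$L^4$}{L4} and Banach-valued estimates}
The closest work is \cite{SS}, which contains the only earlier proof known to us. Two ideas are taken from it. One is to pair the four factors along the longer of two adjacent chords. The other is the choice of the direction $e$ in \eqref{eq:hessian}. Here the chords are compared on an arbitrary set, before any surface appears, so that no measure on the resonance set has to be constructed.

Estimating an $L^4$ norm by counting differences is classical; see Zygmund \cite{Zygmund}. Harcharras \cite{Harcharras} proved that a set of integers with boundedly many representations of each nonzero difference, her property $Z(2)$, satisfies the $S^4$-valued inequality. Lemma~\ref{lem:quartic} is a localized continuous analogue. Thickening a surface to a shell is a standard device, used in a noncommutative planar problem by Hong, Lai and Wang \cite{HLW}. For scalar functions, Oliveira and Ramos \cite[Section~3.2]{OR} also exchange the sides of a parallelogram in order to treat only one ordering of their lengths.

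The later paper \cite{SS2} proves $L^{4/3}$ restriction on smooth surfaces in $\R^3$ for every Banach space of type $8/5$. This covers $S^a$ for $8/5\le a<\infty$, but not the critical class $S^{4/3}$. The scalar weight in Section~\ref{sec:easy} is a familiar factorization that is also used there.

\section{Matrices and Gaussian sums}

\subsection{Notation and standard facts}
The norm of $S^a=S^a(\ell^2)$ is $\|A\|_a=(\Tr|A|^a)^{1/a}$. Thus $\|A\|_4^2=\|A^*A\|_2=\|AA^*\|_2$. If $0\le A\le B$, then $\Tr A^2\le\Tr AB\le\Tr B^2$, so
\begin{equation}\label{eq:monotone}
 0\le A\le B\quad\Longrightarrow\quad\|A\|_2\le\|B\|_2.
\end{equation}
Let $(\ga_j)$ be independent standard complex Gaussians; real Gaussians give equivalent norms. For a Hilbert space $H$, the space $\ga(H,S^a)$ is the completion of $H\otimes S^a$ under
\[
 \Big\|\sum_jh_jx_j\Big\|_\ga
 =\Big(\E\Big\|\sum_j\ga_jx_j\Big\|_a^2\Big)^{1/2},
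 \qquad (h_j)\text{ orthonormal in }H.
\]
Finite matrices are dense in $S^a$ for $a<\infty$. It is therefore enough to prove each estimate for functions with values in the $N\times N$ matrices $M_N$, with a constant independent of $N$.

Three standard facts are quoted. They are needed only for Theorem~\ref{thm:range}.
\begin{enumerate}[label=(\roman*)]
\item\label{f:ideal} If $A:H_0\to H$ is a bounded operator between Hilbert spaces, then $\|(A\otimes I)G\|_\ga\le\|A\|\,\|G\|_\ga$ \cite{HNVW}.
\item\label{f:type} For $2\le a<\infty$, the space $S^a$ has type $2$: $\E\|\sum_j\ga_jx_j\|_a^2\le C_a^2\sum_j\|x_j\|_a^2$ \cite{TJ}.
\item\label{f:interp} For exponents in $[1,\infty)$, one has $[L^{p_0}(S^{a_0}),L^{p_1}(S^{a_1})]_\theta=L^p(S^a)$ isometrically, where $(1/p,1/a)=(1-\theta)(1/p_0,1/a_0)+\theta(1/p_1,1/a_1)$. The same holds for $M_N$ with the Schatten norms \cite{HNVW}.
\end{enumerate}

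\subsection{A Bessel inequality}
The next lemma is the usual argument for the easy half of the noncommutative Khintchine inequality \cite{LPP}. We state it for an arbitrary random matrix $Y$, so that it also serves for duality. When $Y$ is itself a Gaussian sum $\sum_j\ga_jx_j$, its right side is $\|G\|_\ga^2$.

\begin{lemma}\label{lem:bessel}
Let $(h_j)$ be a finite orthonormal family in a space $L^2(\mu)$, and let $Y\in L^2(\PP;M_N)$. Put $x_j=\E(\overline{\ga_j}Y)$ and $G=\sum_jh_jx_j$. Write $G=G_1+iG_2$ with $G_1,G_2$ Hermitian. Then
\[
 \Big\|\int G_m^2\,d\mu\Big\|_2\le\E\|Y\|_4^2,\qquad m=1,2.
\]
\end{lemma}

\begin{proof}
Let $W=Y-\sum_j\ga_jx_j$. Expanding $\E(W^*W+WW^*)\ge0$ gives
\[
 \int(G_1^2+G_2^2)\,d\mu
 =\frac12\sum_j(x_j^*x_j+x_jx_j^*)
 \le\frac12\E(Y^*Y+YY^*).
\]
Now apply \eqref{eq:monotone} and the triangle inequality in $S^2$.
\end{proof}

\section{Local overlap geometry}\label{sec:geometry}

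Write $v=(v',v_3)\in\R^2\times\R$. For a measurable set $\Omega\subset\R^3$, put $\Omega_v=\Omega\cap(\Omega-v)$ and define the \emph{local overlap}
\begin{equation}\label{eq:Z}
 Z(\Omega)=\sup_{\xi,v\in\R^3}
 \big|\{\eta\in\Omega_v:\ |\eta'-\xi'|\le|v'|\}\big|.
\end{equation}

Let $U\subset\R^2$ be open and convex, let $\phi\in C^1(U)$ be real, and let $\kappa>0$. We call $\phi$ \emph{$\kappa$-curved} if for every $b\in\R^2\setminus\{0\}$ there is a unit vector $e$ such that
\begin{equation}\label{eq:curved}
 e\cdot\big(\nabla\phi(y+b)-\nabla\phi(y)\big)\ge\kappa|b|
 \qquad\text{whenever }y,y+b\in U.
\end{equation}
A $C^2$ function has this property near any point where its Hessian $H_0$ is invertible. Indeed, let $2\kappa$ be the least singular value of $H_0$, and let $U$ be a disc on which $\|D^2\phi-H_0\|\le\kappa$. With $e=H_0b/|H_0b|$, the left side of \eqref{eq:curved} is
\begin{equation}\label{eq:hessian}
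 \int_0^1e\cdot D^2\phi(y+tb)b\,dt\ge|H_0b|-\kappa|b|\ge\kappa|b|.
\end{equation}

The following volume bound is our only use of curvature.

\begin{lemma}\label{lem:shell}
If $\phi$ is $\kappa$-curved and $\delta>0$, then the shell $\Omega=\{(y,s):y\in U,\ |s-\phi(y)|<\delta/2\}$ satisfies $Z(\Omega)\le4\delta^2/\kappa$.
\end{lemma}

\begin{proof}
Fix $\xi$ and $v$. If $v'=0$, the set in \eqref{eq:Z} is null. Otherwise take $e$ from \eqref{eq:curved} with $b=v'$. Every $(y,s)\in\Omega_v$ satisfies
\[
 y\in U\cap(U-v'),\qquad|\phi(y+v')-\phi(y)-v_3|<\delta.
\]
A line of direction $e$ meets the convex set $U\cap(U-v')$ in an interval, along which $\phi(y+v')-\phi(y)$ increases at rate at least $\kappa|v'|$. The admissible $y$ on this line therefore have length at most $2\delta/(\kappa|v'|)$. The disc $|y-\xi'|\le|v'|$ has width $2|v'|$, and for each $y$ the variable $s$ lies in an interval of length $\delta$. By Fubini's theorem the volume is at most
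\[
 \frac{2\delta}{\kappa|v'|}\cdot2|v'|\cdot\delta=\frac{4\delta^2}{\kappa}.
 \qedhere
\]
\end{proof}

\section{The overlap proof of the local \texorpdfstring{$S^4$}{S4} estimate}

We first show that the local overlap controls the $L^4$ norm for any frequency set. Write $\check F(x)=\int_{\R^3}e^{2\pi ix\cdot\xi}F(\xi)\,d\xi$.

\begin{lemma}\label{lem:quartic}
Let $F\in L^1\cap L^2(\R^3;M_N)$ be Hermitian valued and vanish outside a set $\Omega$ with $Z(\Omega)<\infty$. Then
\[
 \int_{\R^3}\|\check F\|_4^4\,dx\le2Z(\Omega)\,\Big\|\int_{\R^3}F^2\,d\xi\Big\|_2^2.
\]
\end{lemma}

\begin{proof}
Put $P_v(\xi)=F(\xi)F(\xi+v)$, which vanishes unless $\xi\in\Omega_v$. The function $(\check F)^*\check F$ is the inverse Fourier transform of the bounded integrable function $v\mapsto\int P_v(\xi)\,d\xi$. By Plancherel's theorem,
\[
 \int\|\check F\|_4^4\,dx
 =\int\Big\|\int P_v(\xi)\,d\xi\Big\|_2^2dv
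 =\iiint\Tr\big(P_v(\xi)P_v(\xi+u)^*\big)\,d\xi\,du\,dv.
\]
The last integral converges absolutely because $F\in L^1\cap L^2$. Its integrand is
\[
 \Tr\big(F(\xi)F(\xi+v)F(\xi+u+v)F(\xi+u)\big),
\]
whose modulus is symmetric in $u$ and $v$ by \eqref{eq:mirror}. At the cost of a factor $2$, we may thus integrate the modulus over $|u'|\le|v'|$ only. Set $\eta=\xi+u$ and use $2|\Tr(AB^*)|\le\|A\|_2^2+\|B\|_2^2$:
\begin{align*}
 \int\|\check F\|_4^4\,dx
 &\le\int\iint_{\substack{\xi,\eta\in\Omega_v\\|\eta'-\xi'|\le|v'|}}
 \big(\|P_v(\xi)\|_2^2+\|P_v(\eta)\|_2^2\big)\,d\xi\,d\eta\,dv\\
 &\le2Z(\Omega)\iint\|P_v(\xi)\|_2^2\,d\xi\,dv.
\end{align*}
Finally, $\|P_v(\xi)\|_2^2=\Tr\big(F(\xi)^2F(\xi+v)^2\big)$, and this integrates to $\|\int F^2\|_2^2$.
\end{proof}

Applying the lemma to a shell gives the local theorem. Let
\[
 E_\phi G(x)=\int_Ue^{2\pi i(x'\cdot y+x_3\phi(y))}G(y)\,dy.
\]

\begin{theorem}\label{thm:local}
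If $\phi$ is $\kappa$-curved and $G\in L^1\cap L^2(U;M_N)$ is Hermitian valued, then
\[
 \boxed{\int_{\R^3}\|E_\phi G\|_4^4\,dx\le\frac8\kappa\,\Big\|\int_UG^2\,dy\Big\|_2^2.}
\]
\end{theorem}

\begin{proof}
Let $F(y,s)=\delta^{-1}G(y)$ on the shell of Lemma~\ref{lem:shell}, and let $F=0$ elsewhere. Then
\[
 \check F(x)=\frac{\sin\pi\delta x_3}{\pi\delta x_3}\,E_\phi G(x),
 \qquad
 \int_{\R^3}F^2=\frac1\delta\int_UG^2.
\]
Lemmas~\ref{lem:shell} and~\ref{lem:quartic} give $\int\|\check F\|_4^4\le(8/\kappa)\|\int_UG^2\|_2^2$. Let $\delta\to0$ and apply Fatou's lemma.
\end{proof}

\section{Compact curved surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph has nonzero Gaussian curvature exactly where its Hessian is invertible. By \eqref{eq:hessian} and compactness, we can partition $\Sigma$ into finitely many Borel sets $\Sigma_k$, each contained after a rotation in the graph of a $\kappa_k$-curved function $\phi_k$ on a disc. In these coordinates $\one_{\Sigma_k}d\sigma=w_k(y)\,dy$ with $w_k\ge0$ bounded. Put
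\begin{equation}\label{eq:K}
 K_\Sigma=\sum_k(8/\kappa_k)^{1/4}\|w_k\|_\infty^{1/2}.
\end{equation}

Let $G\in L^2(\Sigma;M_N)$ be Hermitian valued. Up to a rotation of $x$, the function $E_\Sigma(\one_{\Sigma_k}G)$ is $E_{\phi_k}(w_kG)$, and $\int(w_kG)^2dy\le\|w_k\|_\infty\int_\Sigma G^2d\sigma$. Theorem~\ref{thm:local}, \eqref{eq:monotone} and the triangle inequality give
\[
 \|E_\Sigma G\|_{L^4(S^4)}\le K_\Sigma\Big\|\int_\Sigma G^2\,d\sigma\Big\|_2^{1/2}.
\]
Apply this to the functions $G_1$ and $G_2$ of Lemma~\ref{lem:bessel}. For every finite orthonormal family $(h_j)$ in $L^2(\Sigma)$ and every $Y\in L^2(\PP;M_N)$, we obtain
\begin{equation}\label{eq:master}
 \|E_\Sigma G_Y\|_{L^4(S^4)}\le2K_\Sigma\big(\E\|Y\|_4^2\big)^{1/2},
 \qquad
 G_Y=\sum_jh_j\,\E(\overline{\ga_j}Y).
\end{equation}
For $Y=\sum_j\ga_jx_j$ we have $G_Y=\sum_jh_jx_j$, and \eqref{eq:master} is the theorem.
\end{proof}

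\section{Duality and the full Schatten range}

Let $f$ be an integrable $M_N$-valued simple function on $\R^3$. For a finite orthonormal family $(h_j)$ in $L^2(\Sigma)$, define the random matrix
\begin{equation}\label{eq:T}
 Tf=\sum_j\ga_j\int_\Sigma R_\Sigma f\;\overline{h_j}\,d\sigma
 =\int_{\R^3}\zeta(x)f(x)\,dx,
 \qquad
 \zeta(x)=\sum_j\ga_j\overline{E_\Sigma h_j(x)}.
\end{equation}
If the span of $(h_j)$ contains the $N^2$ entries of $R_\Sigma f$, then $\|Tf\|_{L^2(\PP;S^a)}=\|R_\Sigma f\|_\ga$ by definition. It therefore suffices to bound
\begin{equation}\label{eq:Tbound}
 T:L^p(\R^3;S^a)\longrightarrow L^2(\PP;S^a)
\end{equation}
uniformly in $N$ and $(h_j)$.

\subsection{The critical exponent}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
For $Y\in L^2(\PP;M_N)$, H\"older's inequality and \eqref{eq:master} give
\[
 |\E\Tr(Y^*\,Tf)|
 =\Big|\int_{\R^3}\Tr\big((E_\Sigma G_Y)^*f\big)\,dx\Big|
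 \le2K_\Sigma\|Y\|_{L^2(\PP;S^4)}\|f\|_{L^{4/3}(S^{4/3})}.
\]
Taking the supremum over $Y$ of norm one proves \eqref{eq:Tbound} for $p=a=4/3$.
\end{proof}

\subsection{Two easier estimates}\label{sec:easy}
Suppose first that $p=1$ and $1\le a<\infty$. Bessel's inequality gives $\E|\zeta(x)|^2\le\sigma(\Sigma)$, so \eqref{eq:Tbound} follows from Minkowski's inequality in \eqref{eq:T}.

Suppose next that $p=4/3$ and $2\le a<\infty$, and normalize $\|f\|_{L^{4/3}(S^a)}=1$. Write $f=wg$, where $w(x)=\|f(x)\|_a^{1/3}$ and $g=0$ wherever $f=0$. Then $\|w\|_{L^4}=\|g\|_{L^2(S^a)}=1$. Expanding $g$ in normalized indicators of disjoint sets and using \ref{f:type}, we get $\|g\|_{\ga(L^2(\R^3),S^a)}\le C_a$. By H\"older's inequality and the scalar case of Corollary~\ref{cor:dual}, the map $h\mapsto R_\Sigma(wh)$ has norm at most $2K_\Sigma$ from $L^2(\R^3)$ to $L^2(\Sigma)$. Let $A$ be this map followed by the orthogonal projection onto the span of $(h_j)$. Then \ref{f:ideal} gives
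\[
 \|Tf\|_{L^2(\PP;S^a)}=\|(A\otimes I)g\|_\ga\le2K_\Sigma C_a.
\]

\subsection{Convexity}
By \ref{f:interp}, the points $(1/p,1/a)\in(0,1]^2$ at which \eqref{eq:Tbound} holds uniformly form a convex set. We have shown that it contains
\[
 (\tfrac34,\tfrac34),\qquad
 \{\tfrac34\}\times(0,\tfrac12],\qquad
 \{1\}\times(0,1].
\]
For each $0<t\le1$, it therefore contains the segment from $(\frac34,\frac34t)$ to $(1,t)$. If $1\le p\le\min\{a,4/3\}$, then $(1/p,1/a)$ lies on the segment with $t=p/a$. This proves sufficiency in Theorem~\ref{thm:range}.

\subsection{Necessity}
The condition $p\le4/3$ comes from Knapp's scalar example. After a modulation and a rotation, we may assume that $0$ is an interior point of $\Sigma$ and that $\omega_3=O(|\omega'|^2)$ on $\Sigma$ near $0$. Let $\widehat g_r(\omega)=\exp(-|\omega'|^2/r^2-\omega_3^2/r^4)$. As $r\to0$,
\[
 \|R_\Sigma g_r\|_{L^2(\Sigma)}\gtrsim r,
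 \qquad
 \|g_r\|_{L^p}=c\,r^{4-4/p}.
\]
Boundedness forces $4-4/p\le1$, that is, $p\le4/3$.

For the condition $p\le a$, let $g$ be the indicator of a ball so small that $R_\Sigma g\ne0$. Let $f$ be the $N\times N$ diagonal matrix whose entries are disjointly supported translates of $g$. Then $\|f\|_{L^p(S^a)}=N^{1/p}\|g\|_{L^p}$. The Gaussian sum defining $\|R_\Sigma f\|_\ga$ is diagonal, and each of its diagonal entries $X_k$ is a complex Gaussian of variance $\|R_\Sigma g\|_{L^2(\Sigma)}^2$. By Jensen's inequality,
\[
 \|R_\Sigma f\|_\ga\ge\E\|(X_k)\|_{\ell^a}\ge\|(\E|X_k|)\|_{\ell^a}=cN^{1/a},
\]
with $c>0$ independent of $N$. Letting $N\to\infty$ gives $p\le a$ and completes the proof of Theorem~\ref{thm:range}.\qed

\section{Applications to dispersive equations}

Theorem~\ref{thm:local} allows $U$ to be unbounded. Together with Lemma~\ref{lem:bessel}, it gives
\begin{equation}\label{eq:graph}
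 \|E_\phi G\|_{L^4(\R^3;S^4)}\le2(8/\kappa)^{1/4}\|G\|_{\ga(L^2(U),S^4)}
\end{equation}
for every $\kappa$-curved $\phi$, first for $G\in L^1\cap L^2(U;M_N)$ and then by density. A nondegenerate quadratic form is $\kappa$-curved on all of $\R^2$, with $\kappa$ the least singular value of its Hessian. The choice $\phi(y)=-2\pi|y|^2$ recovers the Schr\"odinger estimate \cite[Corollary~1.4]{SS} in the form
\[
 \boxed{\|e^{it\Delta}f\|_{L^4(\R\times\R^2;S^4)}\le2(2/\pi)^{1/4}\|\widehat f\|_{\ga(L^2(\R^2),S^4)}.}
\]
The saddle $\phi(y)=y_1^2-y_2^2$ is covered in the same way.

\begin{remark}[Unbounded curvature]
If $\phi\in C^1(U)$ and $\phi(y)-\kappa|y|^2/2$ is convex, then \eqref{eq:curved} holds with $e=b/|b|$. Hence \eqref{eq:graph} also applies to $|y|^2+|y|^4$ on $\R^2$ and to $|y|^{3/2}$ on the unit disc, although both have unbounded Hessians.
\end{remark}

\begin{thebibliography}{99}

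\bibitem{Harcharras}
A.~Harcharras, \emph{Fourier analysis, Schur multipliers on $S^p$ and non-commutative $\Lambda(p)$-sets}, Studia Math. \textbf{137} (1999), 203--260.

\bibitem{HLW}
G.~Hong, X.~Lai and L.~Wang, \emph{Fourier restriction estimates on quantum Euclidean spaces}, arXiv:2209.01570.

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach Spaces}, Vols.~I and~II, Springer, 2016 and 2017.

\bibitem{LPP}
F.~Lust-Piquard and G.~Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. \textbf{29} (1991), 241--260.

\bibitem{OR}
I.~Oliveira and J.~Ramos, \emph{An elementary proof of sharp $\ell^2$ decoupling for the paraboloid in $\R^3$}, arXiv:2612.38022.

\bibitem{SS}
R.~Shahmurov and V.~Shahmurov, \emph{$\gamma$-valued Stein--Tomas restriction for Schatten classes}, arXiv:2610.40044.

\bibitem{SS2}
R.~Shahmurov and V.~Shahmurov, \emph{The sharp Gaussian-type threshold for Banach-valued Fourier restriction}, arXiv:2612.04007.

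\bibitem{Stein}
E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Tomas}
P.~A.~Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{TJ}
N.~Tomczak-Jaegermann, \emph{The moduli of smoothness and convexity and the Rademacher averages of trace classes $S_p$ $(1\le p<\infty)$}, Studia Math. \textbf{50} (1974), 163--182.

\bibitem{Zygmund}
A.~Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
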